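\documentclass[12pt,a4paper,fleqn]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{cite}

\newcommand{\rep}[1]{\boldsymbol{#1}}
\newcommand{\crep}[1]{\overline{\boldsymbol{#1}}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}[1]{\ensuremath{\mathrm{E}_{#1}}}
\newcommand{\SO}[1]{\ensuremath{\mathrm{SO}(#1)}}
\newcommand{\SU}[1]{\ensuremath{\mathrm{SU}(#1)}}
\newcommand{\U}[1]{\ensuremath{\mathrm{U}(#1)}}
\newcommand{\Z}[1]{\ensuremath{\mathbb{Z}_{#1}}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\GSM}{\ensuremath{G_\mathrm{SM}}}
\newcommand{\hf}{\tfrac12}
\newcommand{\qt}{\tfrac14}
\newcommand{\tq}{\tfrac34}

\title{A $\Z2\times\Z2$ standard model without exotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct $\Z2\times\Z2$ orbifolds of the $\E8\times\E8$ heterotic string in
which the only massless matter charged under the standard model is three
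generations and one pair of Higgs doublets. This holds at the orbifold point
itself, so that nothing has to be decoupled. The GUT group \SU5 is broken by a
freely acting involution. The models use discrete Wilson lines that violate the
customary modular invariance conditions. We show that these Wilson lines are
consistent, and that in this setting the customary conditions exclude the
minimal spectrum. Our main model has vacua with vanishing $\mu$ term and gauged
$B-L$ that are flat to all orders, but it lacks a top Yukawa coupling. A second
model has a renormalizable top Yukawa coupling, but cannot cancel its
Fayet-Iliopoulos term with standard model singlets.
\end{abstract}

\section{Introduction}

The heterotic string is known to accommodate the minimal supersymmetric standard
model (MSSM) in two ways. Smooth Calabi-Yau compactifications can have precisely
its charged spectrum~\cite{BD,BHOP,BCDD}, but their worldsheet theories are not
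solvable. Orbifolds~\cite{DHVW,INQ1} and free fermionic models are exact
conformal field theories (CFTs), but their massless spectra contain additional
vector-like states. There the MSSM is reached in a second step, by giving vacuum
expectation values (VEVs) to singlets in the effective field
theory~\cite{CFN,BHLR,Mini}. This step leaves the solvable point, and it usually
relies on couplings whose coefficients have not been computed.

Our starting point is the $\Z2\times\Z2$ model of Blaszczyk, Groot Nibbelink,
Ratz, Ruehle, Trapletti and Vaudrevange~\cite{Z2Z2}. It breaks \SU5 to
$\GSM=\SU3_C\times\SU2_\mathrm{L}\times\U1_Y$ non-locally, through the Wilson
line of a freely acting involution~\cite{Witten,HT}. Its chiral spectrum is that
of the MSSM, and it has in addition four pairs of Higgs doublets and five pairs
of color triplets. Later work on the same geometry led to smooth
resolutions~\cite{Resolved} and to vacua with a $\Z4^R$ symmetry~\cite{Kappl};
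the latter start from six doublet pairs and three triplet pairs.

Several attempts have been made to remove such states directly in the CFT. In
free fermionic models, suitable boundary conditions can reduce the untwisted
Higgs sector to one pair~\cite{FMT}, or eliminate the fractionally charged
states of a Pati-Salam model~\cite{Assel}. The closest approach that we know of
is due to Parr, Vaudrevange and Wimmer~\cite{PVW}. Among 126,783 MSSM-like
orbifolds they found 20 ``almost perfect'' ones, in which the only vector-like
states are Higgs pairs. Their explicit example has three such pairs, and the
MSSM spectrum itself lies outside their sample. The recent asymmetric orbifolds
of~\cite{LiuRS} again contain vector-like exotics.

Our aim is to close this gap. We give two orbifolds, on the geometry
of~\cite{Z2Z2}, whose complete massless matter with \GSM\ charges is
\begin{equation}\label{eq:main}
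 3\times\left(q+\overline u+\overline d+\ell+\overline e\right)+h+\overline h\;.
\end{equation}
Both are symmetric toroidal orbifolds with a shift embedding, a gauge group of
rank 16 and hypercharge in GUT normalization. To our knowledge they are the first
heterotic orbifolds with this spectrum. We also explain why they could not have
appeared in searches on this geometry. Under the modular invariance conditions
imposed in~\cite{Z2Z2,Mirage}, three generations with non-local \SU5 breaking
always come with exotics or with at least three Higgs pairs. These conditions are,
however, stronger than consistency requires. Models that violate them are
obtained by following a continuous Wilson line~\cite{INQ2,FNW} until the rank of
the gauge group is restored.

The letter is structured as follows. In section~\ref{sec:model} we construct the
main model, and in section~\ref{sec:vacua} we exhibit supersymmetric vacua in
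which the spectrum~\eqref{eq:main} stays massless. Section~\ref{sec:conventional}
contains the bound on conventional embeddings and the second model.
Section~\ref{sec:conclusions} gives our conclusions and lists what remains open.
The appendices derive the twisted spectra and the one discrete selection rule
that we need. All calculations can be followed by hand.

\section{A $\Z2\times\Z2$ orbifold with the MSSM spectrum}
\label{sec:model}

We proceed in two stages. We first write down a parent orbifold that obeys all
the usual consistency conditions. Then we shift two of its Wilson lines by half a
root each, using exactly marginal deformations. The last two subsections describe
the resulting spectrum and check its anomalies.

\subsection{Parent orbifold}
\label{sec:parent}

Let $\Gamma_0$ be spanned by orthogonal vectors $e_1,\dots,e_6$, with $e_{2i-1}$
and $e_{2i}$ in the $i^\mathrm{th}$ plane. The twists $\theta$ and $\omega$ have
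twist vectors $v_1=(0,\hf,-\hf)$ and $v_2=(-\hf,0,\hf)$. Together with $\Gamma_0$
they generate a space group $S_0$. The full space group $S$ contains in addition
the freely acting translation
\begin{equation}
 \tau=\hf\,(e_2+e_4+e_6)\;.
\end{equation}
This is geometry (1-1) of~\cite{DW}. We call the sectors twisted by $\theta$,
$\omega$ and $\theta\omega$ respectively $T_1$, $T_2$ and $T_3$, so that the fixed
tori of $T_i$ extend along plane $i$. The radii are taken large enough that no
winding state is massless.

We write $\E8\times\E8$ weights as
\begin{equation}
 p=(x_1,x_2,x_3;y_1,\dots,y_5)\,(a_1,\dots,a_4;b_1,\dots,b_4)\;,
\end{equation}
with unit vectors $\hat x_i,\hat y_m,\hat a_r,\hat b_r$. Exponents denote repeated
entries. The roots of \SU5 are $\hat y_m-\hat y_n$, and the hypercharge generator
is $\mathsf t_Y=(0^3;-\tfrac13,-\tfrac13,-\tfrac13,\hf,\hf)(0^8)$. All models in
this letter are built from the vectors
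\begin{subequations}\label{eq:vectors}
\begin{align}
 V_1&=\left(0,\hf,-\hf;0^5\right)\left(0^8\right)\;,\qquad
 V_2=\left(-\hf,0,\hf;0^5\right)\left(0^8\right)\;,\\
 P&=\left((\qt)^8\right)\left((\qt)^8\right)\;,\qquad
 K=\left(0^8\right)\left(\hf,\hf,-\hf,-\hf;0^4\right)\;,\\
 W&=\left(\hf,\hf,\hf;0,0,0,-\hf,-\hf\right)\left(0^4;0,0,0,-\hf\right)\;.
\end{align}
\end{subequations}
The shifts of $\theta$, $\omega$ and $\tau$ are $V_1$, $V_2$ and $W$, and the
Wilson lines along the even directions are always $W_2=W_4=W_6=2W$. For the
parent of the main model we take
\begin{equation}\label{eq:parent}
 W_1=K\;,\qquad W_3=P\;,\qquad W_5=0\;.
\end{equation}
The vector $W$ has order four and the others have order two, so these data assign
a shift $V_g$, modulo the lattice, to every $g\in S$. The shifts of $S_0$ preserve
\SU5, while $W$ breaks it to \GSM. The GUT breaking is therefore non-local.

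The vectors $P$, $K$ and $W$ are orthogonal to each other and to $V_1$ and $V_2$,
and they satisfy $P^2=K^2=1$ and $W^2=3/2$. It follows that
\begin{equation}\label{eq:ModInv}
 2\,(V_g^2-v_g^2)=0\bmod 2\qquad\text{for all } g\in S_0\;,
\end{equation}
and that $4\,(V_g^2-v_g^2)=0\bmod2$ for the other elements of $S$. These are the
level matching conditions for the model, viewed as a $\Z2^5\times\Z4$ orbifold of
the torus $\mathbb R^6/[S,S]$, and they ensure modular invariance~\cite{Vafa}. The
additional conditions of~\cite{Mirage} on mixed products hold as well.

We also switch on discrete torsion~\cite{Vafa}. To be sure that it is defined on
all of $S$, we obtain it from a projective representation in terms of Pauli
matrices,
\begin{equation}\label{eq:Pauli}
 \theta,\omega\mapsto\tfrac1{\sqrt2}(\sigma_1+\sigma_3)\;,\qquad
 \tau\mapsto\sigma_1\;,\qquad e_2,e_4\mapsto\sigma_2\;,\qquad
 e_1,e_3,e_5,e_6\mapsto1\;.
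\end{equation}
Up to phases this respects the relations of $S$, in particular
$2\tau=e_2+e_4+e_6$, $\theta(\tau)=e_2-\tau$ and $\omega(\tau)=e_4-\tau$. For
commuting elements $g=(\theta^k\omega^l,n_\beta e_\beta)$ and
$g'=(\theta^{k'}\omega^{l'},n'_\beta e_\beta)$ of $S_0$, the commutator of the
matrices is
\begin{equation}
 \varepsilon_0(g,g')=(-1)^{(k+l)(n_2'+n_4')+(k'+l')(n_2+n_4)}\;.
\end{equation}
Since $k$, $n_1$, $n_3$ and $n_5$ define homomorphisms $S\to\Z2$, we may multiply
$\varepsilon_0$ by any alternating bicharacter in these variables. For the main
model we choose
\begin{equation}\label{eq:torsion}
 \varepsilon(g,g')=\varepsilon_0(g,g')\,(-1)^{n_3(n_1'+n_5')+n_3'(n_1+n_5)}\;.
\end{equation}

\subsection{Shifting a Wilson line by half a root}
\label{sec:shift}

Consider a consistent model with gauge action
$U(g)=\mathrm e^{2\pi\I V_g\cdot H}$, where $H$ denotes the Cartan generators.
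Fix a plane $i$ and suppose that a root $\alpha$ satisfies
\begin{equation}\label{eq:root}
 \alpha\cdot V_g\in
 \begin{cases}\ZZ+\hf&\text{if $g$ rotates plane $i$}\;,\\
 \ZZ&\text{otherwise}\;.\end{cases}
\end{equation}
We claim that the replacement
\begin{equation}\label{eq:shift}
 W_{2i-1}\to W_{2i-1}+\hf\,\alpha
\end{equation}
gives another consistent supersymmetric model. Its untwisted sector follows from
the new Wilson line as usual, and its twisted spectrum follows from the old one
by three rules.
\begin{enumerate}
 \item On the fixed tori of $T_i$, the projection phase of the translation
 $e_{2i-1}$ is multiplied by $\mathrm e^{\I\pi\,\alpha\cdot p}$. The phases of
 $e_{2i}$ and of the twists with $n_{2i-1}=0$ do not change.
 \item On the other fixed tori with $n_{2i-1}=0$, nothing changes.
 \item On the other fixed tori with $n_{2i-1}=1$, each physical weight $p$ is
 replaced by its Weyl reflection $p-(\alpha\cdot p)\,\alpha$.
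\end{enumerate}

To see this, let $J=E_\alpha+E_{-\alpha}$. By~\eqref{eq:root}, conjugation with
$U(g)$ reverses $J$ precisely when $g$ reverses $e_{2i-1}$. Hence, with $n(g)$ the
coefficient of $e_{2i-1}$ in $g$,
\begin{equation}
 U_\lambda(g)=\mathrm e^{\I\lambda\,n(g)\,J}\,U(g)
\end{equation}
is an embedding of $S$ for every real $\lambda$. This is a continuous Wilson line
of the type introduced in~\cite{INQ2}.

On the worldsheet, dividing out the translations alone gives a Narain CFT, in
which the torsion among translations is a $B$-field. In this theory $J$ is a
left-moving current, and $\lambda$ multiplies the operator
$J\,\bar\partial X^{2i-1}$. This operator is a Narain modulus. It is exactly
marginal, it keeps the lattice even and self-dual, and it preserves
supersymmetry~\cite{NSW}. It is moreover invariant under both twists, so that the
$\Z2\times\Z2$ action persists for all $\lambda$. The obstruction to dividing out
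this action takes values in a finite group and vanishes at $\lambda=0$. It
therefore vanishes along the whole line.

At $\lambda=\pi$ the holonomy $\mathrm e^{\I\pi J}$ is the central element of the
\SU2 with roots $\pm\alpha$. It thus equals $\mathrm e^{\I\pi\,\alpha\cdot H}$, and
we have reached the shift embedding~\eqref{eq:shift}. This also gives rule~1. For
a fixed torus as in rule~2, all elements of the centralizer have $n(g)=0$, so
their action is not deformed. For a fixed torus as in rule~3, an element of the
centralizer has $n(g)=1$ if it rotates plane $i$ and $n(g)=0$ otherwise. In both
cases
\begin{equation}
 U_\lambda(g)=\mathrm e^{\I\lambda J/2}\,U(g)\,\mathrm e^{-\I\lambda J/2}\;.
\end{equation}
The constructing element and all its projections are thus conjugated by one gauge
transformation (cf.~\cite{FNW}). No extra signs can arise, by continuity in
$\lambda$. At $\lambda=\pi$ this transformation implements the Weyl reflection,
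which proves rule~3.

That untwisted singlet VEVs can lift untwisted triplets was already noted
in~\cite{Z2Z2}. What matters here is that the end point $\lambda=\pi$ is again an
orbifold with discrete Wilson lines, and that it need not obey~\eqref{eq:ModInv}.
There is no contradiction. By rules~1--3, level matching still holds at every
fixed torus. It fails only for elements without fixed points, where the mismatch
is absorbed by shifted momenta, as in any torus compactification with Wilson
lines. A general framework for orbifolds of Narain theories is given
in~\cite{GNV}.

We apply~\eqref{eq:shift} twice. The root $\alpha=\hat x_1-\hat x_3$
satisfies~\eqref{eq:root} for $i=2$ in the parent. After this shift,
$\alpha'=\hat x_1+\hat x_2$ satisfies~\eqref{eq:root} for $i=3$. The order matters,
because $\alpha'\cdot P=\hf$ whereas $\alpha'\cdot(P+\hf\alpha)=1$. The main model
therefore has the Wilson lines
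\begin{subequations}\label{eq:final}
\begin{align}
 W_1&=\left(0^8\right)\left(\hf,\hf,-\hf,-\hf;0^4\right)\;,\\
 W_3&=\left(\tq,\qt,-\qt;(\qt)^5\right)\left((\qt)^8\right)\;,\\
 W_5&=\left(\hf,\hf,0;0^5\right)\left(0^8\right)\;,
\end{align}
\end{subequations}
with $2W_3^2=3$ and $2W_5^2=1$.

\subsection{Massless spectrum}
\label{sec:spectrum}

We begin with the untwisted sector. The Wilson line $2W$ removes all spinorial
roots. Of the remaining roots of the first \E8, $W_3$ keeps those of \SU5 and,
up to sign,
\begin{equation}
 \hat x_1-\hat x_3\;,\quad \hat x_2+\hat x_3\;,\quad \hat x_1+\hat y_m\;,\quad
 \hat x_2-\hat y_m\;,\quad \hat x_1+\hat x_2\;,\quad \hat x_3+\hat y_m\;.
\end{equation}
The first four are removed by $W_5$. The last two are odd under $\theta$ and
$\omega$, and so give chiral fields in the untwisted sector $U_3$ of the third
plane. In the second \E8, $W_3$ and $W_1$ leave the roots $\hat a_r-\hat a_s$ and
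$\hat b_r-\hat b_s$ of $\SU4\times\SU4$.

Finally, $W$ breaks \SU5 to \GSM\ and the second \SU4 to $\SU3\times\U1$. It keeps
$\pm(\hat x_3+\hat y_m)$ only for $m=4,5$, so the Higgs doublets survive and their
triplet partners do not. The gauge group is
\begin{equation}
 \GSM\times[\SU4\times\SU3]_\mathrm{hid}\times\U1^7\;.
\end{equation}

The twisted sectors are worked out in appendix~\ref{app:spectrum}. The sector
$T_1$ contains two generations, each with the content of a $\rep{16}$ of \SO{10}.
The sector $T_2$ contains the third, with its $\rep{10}$ on one fixed torus and its
$\crep5+\rep1$ on another. All other twisted states are \SU5 singlets. This
establishes~\eqref{eq:main}. The result is summarized in table~\ref{tab:summary},
and all weights are listed in table~\ref{tab:full}.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|c|l||r|c|l|}
\hline
\# & representation & label & \# & representation & label\\
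\hline
3 & $(\rep3,\rep2;\rep1,\rep1)_{1/6}$ & $q$ &
3 & $(\crep3,\rep1;\rep1,\rep1)_{-2/3}$ & $\overline u$\\
3 & $(\crep3,\rep1;\rep1,\rep1)_{1/3}$ & $\overline d$ &
3 & $(\rep1,\rep2;\rep1,\rep1)_{-1/2}$ & $\ell$\\
3 & $(\rep1,\rep1;\rep1,\rep1)_{1}$ & $\overline e$ &
3 & $(\rep1,\rep1;\rep1,\rep1)_{0}$ & $\overline\nu$\\
1 & $(\rep1,\rep2;\rep1,\rep1)_{-1/2}$ & $h$ &
1 & $(\rep1,\rep2;\rep1,\rep1)_{1/2}$ & $\overline h$\\
\hline
1 & $(\rep1,\rep1;\rep4,\rep1)_{0}$ & &
1 & $(\rep1,\rep1;\crep4,\rep1)_{0}$ & \\
2 & $(\rep1,\rep1;\rep1,\rep3)_{0}$ & &
2 & $(\rep1,\rep1;\rep1,\crep3)_{0}$ & \\
1 & $(\rep1,\rep1;\rep6,\rep1)_{0}$ & &
16 & $(\rep1,\rep1;\rep1,\rep1)_{0}$ & \\
\hline
\end{tabular}
\caption{Massless matter of the main model under
$\GSM\times[\SU4\times\SU3]_\mathrm{hid}$, before any VEV is switched on. The
dilaton and the six geometric moduli are not shown.}
\label{tab:summary}
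\end{table}

\subsection{Anomalies and gauge couplings}

The Green-Schwarz mechanism offers a test of the spectrum that is independent of
its derivation. The sum of all weights in table~\ref{tab:full} is
\begin{equation}\label{eq:anom}
 \mathsf t_\mathrm{anom}=\sum_p p=\left(18,-6,0;0^5\right)\left(0^8\right)\;,
\end{equation}
which is orthogonal to $\mathsf t_Y$. For each non-Abelian factor, the sum of the
charges $x=(x_1,x_2,x_3)$ weighted with the Dynkin index must equal
$(18,-6,0)/24$. Indeed,
\begin{subequations}
\begin{align}
 \SU3_C,\ \SU2_\mathrm L:\quad&
 2\left(\hf,-\hf,0\right)+\tfrac32\left(0,\hf,0\right)+\hf\left(-\hf,0,0\right)
 =\left(\tq,-\qt,0\right)\;,\\
 \SU4_\mathrm{hid}:\quad&
 \left(\hf,-\hf,0\right)+\hf\left(\hf,\hf,0\right)=\left(\tq,-\qt,0\right)\;,\\
 \SU3_\mathrm{hid}:\quad&
 \left(\hf,0,-\hf\right)+\hf\left(\hf,-\hf,1\right)=\left(\tq,-\qt,0\right)\;.
\end{align}
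\end{subequations}
The cubic sums $\sum_p(x_1^3,x_2^3,x_3^3)=(\tfrac92,-\tfrac32,0)$ also take the
required value $(18,-6,0)/4$.

Since hypercharge lies in a level one \SU5, we have $\sin^2\theta_W=3/8$ at tree
level. The massless states give the MSSM beta functions, and no masses of exotics
enter the running as free parameters. We have not computed the thresholds from
Kaluza-Klein and string modes.

\section{Supersymmetric VEV configurations}
\label{sec:vacua}

The anomalous \U1 induces a Fayet-Iliopoulos (FI) term~\cite{FI}. For non-Abelian
singlets $\Phi$ with weights $p_\Phi$, the $D$-term equations read at leading order
\begin{equation}\label{eq:D}
 \sum_\Phi p_\Phi\,|\Phi|^2=-\xi\,\mathsf t_\mathrm{anom}\;,
\end{equation}
where $\xi>0$ is of one-loop order. We now show that the FI term can be cancelled
without changing the spectrum~\eqref{eq:main}. The argument makes no assumption on
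the coefficients of the superpotential. It uses the criterion
of~\cite{Flat}: a direction is $F$-flat to all orders, with vanishing
superpotential, if no term consists only of fields with VEVs, or of such fields
and a single further field. The superpotential receives no loop
corrections~\cite{DS}.

The fields that we need have the weights
\begin{subequations}\label{eq:singlets}
\begin{align}
 s_\pm&:\ \pm\left(1,1,0;0^5\right)\left(0^8\right)\;,\\
 o,\ \overline o&:\ \pm\left(-\hf,\hf,0;0^5\right)\left(0^8\right)\;,\\
 \phi_{1,2}&:\ \left(0,-\hf,-\hf;0^5\right)\left(0^4;\pm(\hf,\hf,\hf,\hf)\right)\;,\\
 \phi_3&:\ \left(0,-\hf,\hf;0^5\right)\left(0^4;-\hf,-\hf,-\hf,\hf\right)\;,\\
 \phi_4&:\ \left(\hf,0,\hf;0^5\right)\left(0^4;\hf,\hf,\hf,-\hf\right)\;.
\end{align}
\end{subequations}
The oscillator states $o$ and $\overline o$ come in two copies each, and we give a
VEV to one copy of $o$. By table~\ref{tab:full}, the list~\eqref{eq:singlets}
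contains all matter fields whose weights lie in the five-dimensional space
$\mathcal V=\{y=0,\ a=0,\ b_1=b_2=b_3\}$.

The simplest solution of~\eqref{eq:D} is
\begin{equation}\label{eq:vac1}
 |o|^2=24\,\xi\;,\qquad |s_-|^2=6\,\xi\;.
\end{equation}
The two weights are linearly independent, so no monomial in $o$ and $s_-$ is gauge
invariant. The only invariants with one further field are $o\,\overline o$ and
$s_-s_+$. These are mass terms, and they are absent because the fields are
massless. The direction is therefore flat to all orders.

A second solution breaks more of the gauge symmetry,
\begin{equation}\label{eq:vac2}
 |\phi_1|^2=|\phi_2|^2=|\phi_3|^2=|\phi_4|^2=12\,\xi\;,\qquad |o|^2=48\,\xi\;.
\end{equation}
These five weights form a basis of $\mathcal V$, so again there is no invariant
monomial. Expanding the other weights of~\eqref{eq:singlets} in this basis, one
finds that the only invariants with one further field are
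\begin{equation}\label{eq:danger}
 o\,\overline o\qquad\text{and}\qquad s_+\,(\phi_1\phi_2\phi_3\phi_4)^2\,o^4\;.
\end{equation}
The first is absent as before. The second violates $R$-charge conservation, as
shown in appendix~\ref{app:rules}. Hence~\eqref{eq:vac2} is flat to all orders too.

In both cases $\mathsf t_\mathrm{anom}$ lies in the span of the weights with VEVs,
and these weights are independent. By the implicit function theorem, corrections
to the K\"ahler potential then only displace the VEVs slightly at weak coupling.

The configuration~\eqref{eq:vac2} leaves the gauge group
\begin{equation}
 \GSM\times\U1_{B-L}\times[\SU4\times\SU3\times\U1]_\mathrm{hid}\;,\qquad
 \mathsf t_{B-L}=-\tfrac23\,(\hat y_1+\hat y_2+\hat y_3)\;.
\end{equation}
The hidden factors do not act on the MSSM fields. The generator $\mathsf t_{B-L}$
is non-anomalous and gives the standard charges to all three generations. It
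contains matter parity and forbids proton decay operators of dimension four. The
observable gauge group and its \GSM-charged matter are thus those of the smooth
model~\cite{BHOP}. The product $h\,\overline h$ is neutral under all gauge
symmetries, so a $\mu$ term would require an invariant monomial in the VEVs. As
there is none, the Higgs pair stays massless to all orders in both vacua.

The Yukawa sector, on the other hand, is not realistic. Quarks and leptons have
$x_3=0$ and the Higgs fields have $x_3=\pm1$, so there is no renormalizable Yukawa
coupling. In~\eqref{eq:vac1} the charge $x_3$ remains conserved.
In~\eqref{eq:vac2} the only gauge invariant up-type operators are
$q\,\overline u\,\overline h\,\phi_1\phi_2\,o^n$, where $n$ counts the quark fields
from $T_1$. They have $R_2=0$ and are forbidden by the usual $R$-charge rule.

\section{Comparison with conventional embeddings}
\label{sec:conventional}

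The second objective of this letter is to show that the unconventional Wilson
lines are needed. Consider any shift embedding of $S$ in $\E8\times\E8$, with any
discrete torsion. Suppose that $S_0$ preserves an \SU5 generated by roots of the
first \E8, that $\tau$ breaks it to \GSM, and that~\eqref{eq:ModInv} holds. We claim
the following. \emph{If the model has three generations, then its massless
untwisted sector contains either a conjugate pair of states from
$\rep{10}+\crep{10}$, or at least three conjugate pairs of doublets or triplets
from $\rep5+\crep5$.} In particular, the spectrum~\eqref{eq:main} is impossible.

Let $L_1,\dots,L_5$ be the weights of the fundamental representation of the
commutant $\SU5_\perp$ of \SU5 in the first \E8. The \SU5-charged roots outside
\SU5 are $(\rep{10},L_r)$, $(\crep5,L_r+L_s)$ and their conjugates. Elements of
$S_0$ act in $\SU5_\perp$ as diagonal matrices with entries $\pm1$. Their
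restrictions to $\Gamma_0$ define five characters $\chi_r$ with
$\chi_1\cdots\chi_5=1$.

If $\chi_r=1$, then $(\rep{10},L_r)$ is invariant under $\Gamma_0$. The translation
$\tau$ acts on it with opposite signs on $q$ and on $\overline u+\overline e$. One
of these parts is therefore massless together with its conjugate, and the twists
only decide whether it belongs to vector or to chiral multiplets. In the same
way, each coincidence $\chi_r=\chi_s$ gives a massless pair of doublets or of
triplets. In particular, the untwisted sector is not chiral.

The generations must hence come from fixed tori, where states form complete \SU5
multiplets and have $p^2\leq3/2$. A weight of the $\rep{10}$ uses up $6/5$ of this
norm. A non-zero component in the second \E8 would add at least $1/2$, so the local
shift $V_g$ is trivial there. By~\eqref{eq:ModInv} we have $V_g^2\in\ZZ+\hf$, which
means that $g$ has exactly two entries $-1$ in $\SU5_\perp$. Thus
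\begin{equation}\label{eq:family}
 V_g=\hf\,(L_r-L_s)\quad\text{modulo the lattice}\;.
\end{equation}
The \SU5-charged states on such a torus come from a $\rep{56}$ of \E7, which
contains a single $\rep{10}$. Moreover, applying~\eqref{eq:ModInv} to $V_g$,
$W_\beta$ and $V_g+W_\beta$ gives $2V_g\cdot W_\beta\in\ZZ$ for all $\beta$. This
says that $\chi_r=\chi_s$.

Now assume that no $\chi_r$ is trivial and that there are fewer than three
coincidences. Without a coincidence there are no generations. Two coincidences
would have to involve disjoint pairs, and then the fifth character would be
trivial. So there is exactly one, say $\chi_4=\chi_5$. Then
$\chi_3=\chi_1\chi_2$, and the characters $\chi_1,\dots,\chi_4$ are distinct and
non-trivial, so that $\chi_1$, $\chi_2$ and $\chi_4$ are independent. Consequently
the four Wilson lines $W_1$, $W_3$, $W_5$ and $W_2$ obey at most one relation modulo
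the lattice, and at most two fixed tori of one sector share a given shift.

All generations have the shift $\hf(L_4-L_5)$. It cannot occur in two different
sectors, because the product of the two constructing elements would be a twisted
element with trivial shift, in conflict with~\eqref{eq:ModInv}. There are therefore
at most two generations, which proves the claim.

The bound is attained without any other exotics. Keep the
vectors~\eqref{eq:vectors}, and replace~\eqref{eq:parent} and~\eqref{eq:torsion} by
\begin{equation}\label{eq:second}
 W_1=0\;,\qquad W_3=P\;,\qquad W_5=K\;,\qquad
 \varepsilon=\varepsilon_0\,(-1)^{kn_5'+k'n_5}\;.
\end{equation}
This embedding obeys~\eqref{eq:ModInv} and has the same gauge group as the main
model. Its untwisted matter consists of the singlets $\hat x_i-\hat x_j$ and the
three Higgs pairs $\pm(\hat x_i-\hat y_{4,5})$. In appendix~\ref{app:spectrum} we
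show that its \SU5-charged twisted matter is exactly $3\times(\rep{10}+\crep5)$.

The root $\hat x_2-\hat x_3$ satisfies~\eqref{eq:root} for $i=1$. The shift
\begin{equation}\label{eq:secondshift}
 W_1\to\left(0,\hf,-\hf;0^5\right)\left(0^8\right)
\end{equation}
removes the Higgs pairs with $i=2,3$ and keeps the three generations. This gives
our second model with the spectrum~\eqref{eq:main}. In it the roots
$\pm(\hat x_1-\hat y_m)$ extend \SU5 to an \SU6 in six dimensions, and the
$\rep{10}$ from $T_1$ belongs to a half-hypermultiplet $\rep{20}$. The gauge
interaction of this multiplet is a top Yukawa coupling, as
in~\cite{Z2Z2,GaugeTop}.

The second model has a different defect. All its matter fields other than one
Higgs doublet carry non-negative charge under
\begin{equation}\label{eq:Q}
 Q=x_1-\tfrac15\,(y_1+\dots+y_5)\;,
\end{equation}
as shown in appendix~\ref{app:spectrum}, and the trace of $Q$ is positive. Its FI
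term can therefore not be cancelled by VEVs of massless \GSM\ singlets.

\section{Conclusions}
\label{sec:conclusions}

We have constructed heterotic orbifolds whose massless matter with standard model
charges is that of the MSSM and nothing more. Compared with the model
of~\cite{Z2Z2} on the same geometry, all five triplet pairs and three of the four
Higgs pairs are absent, while the GUT breaking remains non-local. Compared with
the almost perfect models of~\cite{PVW}, the surplus Higgs pairs are absent. The
minimal spectrum is thus a property of a solvable CFT and does not depend on
unknown couplings. In the main model it survives the cancellation of the FI term
to all orders in perturbation theory.

The construction rests on discrete Wilson lines that satisfy level matching at
the fixed tori but not for pure translations. For non-local \SU5 breaking on this
geometry such Wilson lines are unavoidable. With conventional ones, the smallest
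number of Higgs pairs in a three generation model without other exotics is three.

\subsubsection*{Outlook}

Neither model is fully realistic. The first has supersymmetric vacua but no top
Yukawa coupling, and $B-L$ remains unbroken in the vacua we found. The second has
a top Yukawa coupling but no nearby supersymmetric vacuum that preserves \GSM. In
these respects the configurations of~\cite{Z2Z2,Kappl} do better. Whether the
minimal spectrum can be combined with both properties is an open question. We have
also not studied blow-ups.

The step~\eqref{eq:shift} uses little beyond a plane on which the point group acts
by $\pm1$. It should therefore apply to other geometries, and it would be
worthwhile to repeat the existing scans with these Wilson lines included.

\appendix

\section{Full spectrum}
\label{app:spectrum}

The translation $\tau$ identifies the 48 fixed tori of $S_0$ in pairs. Each sector
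$T_i$ thus has eight tori, labeled by the two transverse numbers among
$n_1,n_3,n_5$ and by $n_0=n_2+n_4+n_6\bmod2$. We choose the constructing elements
$g$ and commuting twists $g'$ as
\begin{subequations}
\begin{align}
 T_1:\quad&g=(\theta,\,n_3e_3+n_0e_4+n_5e_5)\;,&&g'=(\omega,\,n_5e_5)\;,\\
 T_2:\quad&g=(\omega,\,n_1e_1+n_0e_2+n_5e_5)\;,&&g'=(\theta,\,n_5e_5)\;,\\
 T_3:\quad&g=(\theta\omega,\,n_1e_1+n_3e_3+n_0e_4)\;,&&g'=(\omega,\,n_1e_1)\;.
\end{align}
\end{subequations}
The centralizer of $g$ in $S$ is generated by $g$, $g'$, $e_{2i-1}$ and $e_{2i}$.

A massless state has a weight $p$ in the lattice shifted by $V_g$. Either
$p^2=3/2$, or $p^2=1/2$ and one of four oscillators is excited. Left-chiral states
in $T_i$ have $R_i=0$ and $R_j=-\hf$ for $j\neq i$. An oscillator in plane $j$
changes $R_j$ to $\hf$ modulo 2. For every $f$ in the centralizer, a physical
state of a parent model obeys~\cite{Mirage}
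\begin{equation}\label{eq:phase}
 \varepsilon(g,f)\,\exp 2\pi\I\left[p\cdot V_f-R\cdot v_f
 -\hf\left(V_g\cdot V_f-v_g\cdot v_f\right)\right]=1\;.
\end{equation}
For $f=g$ this follows from level matching.

\subsubsection*{Candidate weights}

In both parents the local shift is $V_g=V_i+n_PP+n_KK+2n_0W$, with $V_3=V_1+V_2$.
For $\{i,j,k\}=\{1,2,3\}$ and $j<k$ we define, in the first \E8,
\begin{equation}
 c^\pm=\hf\,(\hat x_j\pm\hat x_k)\;,\qquad \kappa=\left((\qt)^8\right)-c^+\;,\qquad
 \delta\in\{-\hat x_i,\ \hat x_j,\ \hat x_k,\ -\hat y_m\}\;.
\end{equation}
The symbol $\rep{16}$ stands for the vectors $y=(\pm\hf,\dots,\pm\hf)$ with one,
three or five minus signs, which form a $\crep5$, a $\rep{10}$ and a $\rep1$. In the
second \E8 we set $\eta_0=((\qt)^8)$ and $\eta_1=((-\qt)^4;(\qt)^4)$. We write
$\eta'_n$ for the eight vectors obtained from $\eta_n$ by changing one entry
$\pm\qt$ to $\mp\tq$. Finally, $\Sigma_+$ and $\Sigma_-$ denote the vectors
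$(\pm\hf,\pm\hf,\pm\hf,\pm\hf)$ with an even and an odd number of minus signs.

For $n_P=n_K=n_0=0$ the massless weights are those of the standard embedding. In
all other cases the shortest vectors of the two shifted \E8 lattices have norms
that add up to $3/2$, so only these vectors occur. Up to sign they are as follows.
\begin{itemize}
 \item For $n_P=0$, the first \E8 gives $c^-$ if $n_0=0$ and $c^+$ if $n_0=1$. The
 second gives the unit vectors for $(n_K,n_0)=(0,1)$, the vectors $(\Sigma_+;0)$
 and $(0;\Sigma_+)$ for $(1,0)$, and $(\Sigma_-;0)$ and $(0;\Sigma_-)$ for $(1,1)$.
 \item For $n_P=1$, the two factors give $\kappa+\delta$ and $\eta_{n_K}$ if
 $n_0=0$, and $\kappa$ and $\eta'_{n_K}$ if $n_0=1$.
\end{itemize}
Equation~\eqref{eq:phase} with $f=e_{2i}$ requires
\begin{equation}\label{eq:even}
 2\,p\cdot W=x_1+x_2+x_3-y_4-y_5-b_4\in
 \begin{cases}\ZZ+\hf&\text{in }T_1\text{ and }T_2\;,\\ \ZZ&\text{in }T_3\;.\end{cases}
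\end{equation}
The weights that pass this test are collected in table~\ref{tab:candidates}. We
note that $p\cdot K$ is half-integer precisely if the hidden part of $p$ is, up to
sign, $\hat a_r$, $(\Sigma_-;0)$, or an $\eta'_n$ whose changed entry is one of the
$a_r$.

\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|ccc|l|l|}
\hline
$n_P$&$n_K$&$n_0$& $T_1$ and $T_2$ & $T_3$\\
\hline
0&0&0& $(\hf\hat x_i+\rep{16})(0)$ & $(c^+\pm\hat x_3)(0)$, $(c^+\pm\hat y_m)(0)$,\\
 & & & & $(c^-)(0)$ with an oscillator\\
0&0&1& none & $(c^+)(\pm\hat a_r)$, $(c^+)(\pm\hat b_r)$\\
0&1&0& $(c^-)(0;\Sigma_+)$ & $(c^-)(\Sigma_+;0)$\\
0&1&1& $(c^+)(0;\Sigma_-)$ & $(c^+)(\Sigma_-;0)$\\
1&$n$&0& $(\kappa+\delta)(-\eta_n)$ & $(\kappa+\delta)(\eta_n)$\\
1&$n$&1& $(\kappa)(-\eta'_n)$ & $(\kappa)(\eta'_n)$\\
\hline
\end{tabular}
\caption{Massless twisted weights that satisfy~\eqref{eq:even}, up to an overall
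sign.}
\label{tab:candidates}
\end{table}

Two conditions remain in each sector. The translation $e_{2i-1}$ decides whether
a pair $\pm p$ survives, and the twist $g'$ selects one of the two signs. Below,
$\equiv$ denotes equality modulo 2, and $p$ is always the weight before any Weyl
reflection.

\subsubsection*{The main model}

Here $n_P=n_3$ and $n_K=n_1$, where a label along the fixed torus counts as zero.
Equations~\eqref{eq:phase} and~\eqref{eq:torsion}, combined with rule~1 of
section~\ref{sec:shift}, give
\begin{subequations}\label{eq:proj}
\begin{align}
 T_1:\quad&2\,p\cdot K\equiv n_3\;,\qquad x_3-x_1+\hf\equiv n_0+n_3n_5\;,\\
 T_2:\quad&2\,p\cdot P+x_1-x_3\equiv n_1+n_5\;,\qquad x_3-x_2+\hf\equiv n_0\;,\\
 T_3:\quad&x_1+x_2\equiv0\ \text{ if } n_3=0\;,\qquad
 x_3+x_2\equiv1\ \text{ if } n_3=1\;,\nonumber\\
 &x_3-x_1+R_1+2n_1\,p\cdot K\equiv n_0+n_1+n_1n_3\;.
\end{align}
\end{subequations}
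In $T_3$ with $n_3=1$ the second shift acts on a weight that has already been
reflected by the first, which is why $x_3$ replaces $x_1$. By rule~3, the final
weights follow by exchanging $x_1\leftrightarrow x_3$ if $n_3=1$, and then sending
$(x_1,x_2)\to(-x_2,-x_1)$ if $n_5=1$.

In $T_1$ with $n_3=0$, the $\rep{16}$ survives with $x_1=\hf$ for both values of
$n_5$. For $n_3=1$ we need half-integer $p\cdot K$. This removes the row $n_0=0$,
including its 5-plet, and leaves four of the weights $(\kappa)(-\eta_0')$. Their
overall sign is $-$ for $n_5=0$ and $+$ for $n_5=1$.

In $T_2$ with $n_1=0$, the $\rep{16}$ has $x_2=\hf$. The value of $2\,p\cdot P$ is
$0$ on the $\rep{10}$ and $\pm1$ on the $\crep5+\rep1$. These parts therefore
survive at $n_5=0$ and $n_5=1$, respectively. For $n_1=1$ the twist selects the
signs shown in table~\ref{tab:candidates}. The first condition then requires
$\sum_rb_r\in\{0,1\}$ for $n_5=0$, and $\sum_rb_r\in\{\pm2,-1\}$ for $n_5=1$.

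In $T_3$ with $n_3=0$, only weights containing $c^-$ survive. In particular, the
pair $\rep5+\crep5$ from $c^+\pm\hat y_m$ is removed. For $n_1=0$ the two
oscillators of plane 2 give $x_1=-\hf$, and those of plane 1 give $x_1=\hf$. For
$n_1=1$ the twist selects $x_1=\hf$. For $n_3=1$ only $\delta=-\hat x_3$ and
$\delta=\hat x_2$ survive, with overall signs $-$ and $+$. Altogether we obtain
table~\ref{tab:full}.

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{|c|c|l|l|}
\hline
sector&$(n_1,n_3,n_5;n_0)$&weights&content\\
\hline
$U_3$&&$\pm(\hat x_3+\hat y_{4,5})$&$\overline h$, $h$\\
&&$\pm(\hat x_1+\hat x_2)$&$s_\pm$\\
\hline
$T_1$&$(*,0,0;0)$&$(\hf,0,0;\rep{16})(0^8)$&$\rep{10}+\crep5+\overline\nu$\\
&$(*,0,1;0)$&$(0,-\hf,0;\rep{16})(0^8)$&$\rep{10}+\crep5+\overline\nu$\\
&$(*,1,0;1)$&$(\qt,\qt,-\qt;(-\qt)^5)(\underline{-\tq,\qt,\qt,\qt};(\qt)^4)$
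 &$\crep4_\mathrm{hid}$\\
&$(*,1,1;1)$&$(\qt,\qt,\qt;(\qt)^5)(\underline{\tq,-\qt,-\qt,-\qt};(-\qt)^4)$
 &$\rep4_\mathrm{hid}$\\
\hline
$T_2$&$(0,*,0;0)$&$(0,\hf,0;\rep{10})(0^8)$&$\rep{10}$\\
&$(0,*,1;0)$&$(-\hf,0,0;\crep5+\rep1)(0^8)$&$\crep5+\overline\nu$\\
&$(1,*,0;0)$&$(\hf,0,-\hf;0^5)(0^4;\underline{\hf,\hf,-\hf,-\hf})$
 &$\rep3_\mathrm{hid}+\crep3_\mathrm{hid}$\\
&$(1,*,0;1)$&$(\hf,0,\hf;0^5)(0^4;\underline{\hf,\hf,\hf,-\hf})$
 &$\crep3_\mathrm{hid}+\phi_4$\\
&$(1,*,1;0)$&$(0,-\hf,-\hf;0^5)(0^4;\pm(\hf,\hf,\hf,\hf))$&$\phi_1$, $\phi_2$\\
&$(1,*,1;1)$&$(0,-\hf,\hf;0^5)(0^4;\underline{-\hf,-\hf,-\hf,\hf})$
 &$\rep3_\mathrm{hid}+\phi_3$\\
\hline
$T_3$&$(0,0,*;0)$&$\pm(-\hf,\hf,0;0^5)(0^8)$&$2\times(o+\overline o)$\\
&$(1,0,*;0)$&$(\hf,-\hf,0;0^5)(\Sigma_+;0^4)$&$\rep6_\mathrm{hid}+2\times\rep1$\\
&$(n,1,*;0)$&$(\tq,\qt,\qt;(-\qt)^5)(-\eta_n)$, $n=0,1$&$2\times\rep1$\\
&$(n,1,*;0)$&$(\qt,\tq,-\qt;(\qt)^5)(\eta_n)$, $n=0,1$&$2\times\rep1$\\
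\hline
\end{tabular}
\caption{All massless left-chiral matter weights of the main model. Underlined
entries are permuted, and $*$ marks the direction along the fixed torus. Fixed
tori that are not listed carry no massless states.}
\label{tab:full}
\end{table}

\subsubsection*{The second model}

For the embedding~\eqref{eq:second} we have $n_P=n_3$ and $n_K=n_5$, and the
conditions are
\begin{subequations}
\begin{align}
 T_1:\quad&x_2-x_3\equiv0\;,\qquad x_3-x_1+\hf+2n_5\,p\cdot K\equiv n_0\;,\\
 T_2:\quad&2\,p\cdot P\equiv0\;,\qquad x_3-x_2+\hf+2n_5\,p\cdot K\equiv n_0\;,\\
 T_3:\quad&2\,p\cdot K\equiv1\;,\qquad x_3-x_1+R_1\equiv n_0\;.
\end{align}
\end{subequations}
The first condition in $T_1$ applies only after the shift~\eqref{eq:secondshift},
which also exchanges $x_2\leftrightarrow x_3$ on the tori with $n_1=1$.

All \SU5-charged weights in table~\ref{tab:candidates} have $p\cdot K=0$, so none
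of them survives in $T_3$. In $T_2$ one $\rep{10}$ survives for each value of
$n_1$. In $T_1$ the $\rep{16}$ survives, and so does one $\crep5$ with weights
$(\kappa-\hat y_m)(-\eta_{n_5})$ for each value of $n_5$. These $T_1$ states have
$x_2=x_3$ and are not affected by the shift. The total is
$3\times(\rep{10}+\crep5)$, both before and after~\eqref{eq:secondshift}.

The charge~\eqref{eq:Q} is invariant under $x_2\leftrightarrow x_3$. It equals
$\tfrac35$ or $\tfrac1{10}$ on the $\rep{10}$-plets and $\tfrac15$ on the
$\crep5$-plets. In $T_1$ the only singlets with $Q\neq0$ are the one in the
$\rep{16}$ and those with $\delta=-\hat x_1$. The twist selects the overall sign
$-$ for the latter, so all of them have $Q=1$. In $T_2$ it selects $c^-$ and $c^+$,
and in $T_3$ it selects $c^+$ and $-\kappa$. All of these have $Q=\hf$. After the
shift the untwisted singlets are $\pm(\hat x_2-\hat x_3)$, with $Q=0$, and the two
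Higgs doublets cancel in the trace. This proves the statement made
below~\eqref{eq:Q}.

\section{Selection rules}
\label{app:rules}

Besides gauge invariance we use only one rule, and only for the second monomial
in~\eqref{eq:danger}. A superpotential term must satisfy~\cite{Rules}
\begin{equation}
 \sum R_2=1\bmod2\;.
\end{equation}
The fields $s_+$ and $\phi_1,\dots,\phi_4$ have $R_2=0$, and $o$ has $R_2=\hf$.
The monomial therefore has $\sum R_2=2$ and is forbidden. Since Wilson lines can
modify $R$-charges~\cite{Gamma}, we verify that this conclusion is not affected.

All massless states belong to sectors twisted by $S_0$. Their sphere amplitudes
are thus sums of amplitudes on the double cover $\mathbb R^6/S_0$. There all Wilson
lines have order two, so the rotation $\rho$ of plane 2 by $\pi$ is a symmetry of
the parent. It reverses the sign of the superpotential. The first deformation of
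section~\ref{sec:shift} preserves $\rho\,\mathrm e^{\I\pi\,\alpha\cdot H/2}$. At
$\lambda=\pi$ the gauge factor is a symmetry by itself, and hence so is $\rho$. The
second deformation commutes with $\rho$.

The fields $s_+$ and $\phi_1,\dots,\phi_4$ are constant modes of scalars that
propagate in plane 2, so $\rho$ acts trivially on them. The field $o$ is the sum of
two states on the cover, located at $n_4=0$ and $n_4=1$. On each of them $\rho$ acts
as $\I$ or $-\I$. The space group rule requires each of the two to occur an even
number of times. Every contribution to $o^4$ is then invariant under $\rho$,
whatever the two signs are, and the coupling vanishes.

\end{document}
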